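\documentclass[]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{tikz}
\usepackage{float}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sst}{\subset}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\unit}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\numberwithin{equation}{section}

\title{The Jones indices of permutative endomorphisms}
\author{Claude}
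\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Jones index and the minimal index of every permutative
endomorphism of a Cuntz algebra $\OO_n$, viewed as an endomorphism of the
hyperfinite II$_1$ factor. The answer is given by the ranks of two finite
automata attached to the permutation. Using the road coloring theorem, we
then determine exactly which values occur, for every $n$ and every word
length. For each $n$ the Jones indices are rational and their closure
contains $[4,\infty)$. The indices of the irreducible ones are precisely
the divisors of the powers of $n$. A $5$-cycle on binary words of length
three gives index $16/3$.
\end{abstract}

\maketitle

\section{Introduction}

Joachim Cuntz showed in \cite{cuntz} that the unital endomorphisms of the
C*-algebra $\OO_n=C^*(S_1,\dots,S_n)$ are parametrized by its unitaries,
through $\lambda_u(S_i)=uS_i$. If $u$ lies in one of the matrix algebras
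$M_n(\C)^{\otimes m}\sst \OO_n$, then $\lambda_u$ is called
\emph{localized}. It then induces an endomorphism of the hyperfinite II$_1$
factor $R=\overline{\bigotimes}\, M_n(\C)$ whose range has finite index. Jones
posed the problem of computing this index in \cite{jones94}; see also the
survey \cite{chs}. The difficulty is that the natural finite-dimensional
approximations of $\lambda_u(R)\sst R$ need not form commuting squares, so the
index is not visible in their inclusion matrices.

Indices of endomorphisms of $\OO_n$ were studied by Izumi \cite{izumi}, Longo
\cite{longo94}, and Conti and Pinzari \cite{cp}. Akemann's thesis
\cite{akemann}, which we have not been able to consult, is also devoted to
this problem. Bounds for solutions of the Yang--Baxter equation are given in
\cite{cl}. A particularly well studied class is that of the \emph{permutative}
endomorphisms, for which $u$ is a permutation matrix. Conti and Szyma\'nski
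characterized those that are automorphisms of $\OO_n$ \cite{cs-trees}, and they
computed the index for the $24$ permutations of binary words of length two
\cite{cs-index}.

In this paper we solve Jones' problem for all permutative endomorphisms.
A permutation $\sigma$ of the words of length $k+1$ in $n$ letters defines a
directed graph on $n^k$ vertices with two edge colorings. One coloring makes
the graph an automaton when edges are followed forwards, and the other does so
when they are followed backwards. The vertex set splits into the cyclic classes
of the connected components. For each class $C$, let $a(C)$ and $b(C)$ be the
smallest sizes to which the two automata can compress $C$ (see section 2 for the
definitions). Our proof allows arbitrary phases in the matrix, so we state the
result for \emph{monomial} unitaries, those with one nonzero entry in each column.

\begin{theo}\label{formula}
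Let $u\in M_n(\C)^{\otimes(k+1)}$ be a monomial unitary. The Jones index and the
minimal index of $\lambda_u(R)\sst R$ are
\[
[R:\lambda_u(R)]=n^k\sum_C\frac{a(C)\,b(C)}{|C|},\qquad
[R:\lambda_u(R)]_0=\Big(\sum_C\sqrt{a(C)\,b(C)}\Big)^2,
\]
where $C$ runs over the classes of the graph of $u$.
\end{theo}

In particular, $\lambda_u$ is an automorphism of $R$ if and only if the graph is
connected and aperiodic and both automata are synchronizing. The two colorings of
a given graph can be chosen independently of each other. Together with the road
coloring theorem, this lets us list all values of the two indices.

\begin{theo}\label{values}
Let $n\geq 2$ and $k\geq 0$. The pairs
$\big([R:\lambda_u(R)],\,[R:\lambda_u(R)]_0\big)$, where $u$ runs over the
permutation matrices in $M_n(\C)^{\otimes(k+1)}$, are exactly the pairs
\[
\Big(\frac{n^k}{w_1}+\dots+\frac{n^k}{w_r},\;
\big(\sqrt{a_1}+\dots+\sqrt{a_r}\big)^2\Big),
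\]
where $r$, $a_i$, $w_i$ are positive integers with $a_1w_1+\dots+a_rw_r=n^k$.
\end{theo}

The list depends only on the number $n^k$. The first few cases are shown in
Table \ref{small}, whose first row is the case treated in \cite{cs-index}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|}
\hline
$n^k$ & Jones indices\\
\hline
$2$ & $1,\ 2,\ 4$\\
$3$ & $1,\ 3,\ \frac92,\ 6,\ 9$\\
$4$ & $1,\ 2,\ 4,\ \frac{16}{3},\ 6,\ 8,\ 10,\ 12,\ 16$\\
$5$ & $1,\ \frac{25}{6},\ 5,\ \frac{25}{4},\ \frac{20}{3},\ \frac{15}{2},\ 10,\
\frac{35}{3},\ \frac{25}{2},\ 15,\ \frac{35}{2},\ 20,\ 25$\\
\hline
\end{tabular}
\medskip
\caption{Indices of permutations of words of length $k+1$ in $n$ letters}
\label{small}
\end{table}

All non-integer values come from reducible subfactors (Corollary \ref{cor}), so
they give no information on Jones' question about the indices of
\emph{irreducible} hyperfinite subfactors \cite{jones83}. Our method also needs
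$u$ to normalize the diagonal, and it does not compute the index of an arbitrary
localized endomorphism.

The proof of Theorem \ref{formula} inserts the path algebra of the graph between
$\lambda_u(R)$ and $R$. In section 4 we construct a Pimsner--Popa basis
\cite{pp} for each of the two steps. One consists of projections. The other
consists of unitaries, which are choice functions for a subrelation in the sense
of Feldman, Sutherland and Zimmer \cite{fsz}. Both constructions rely on an
equipartition lemma from automata theory, due to Friedman \cite{friedman} and
Kari \cite{kari}, which we prove in section 3 in the form that we need.
Theorem \ref{values} is proved in section 5.

\section{Permutative endomorphisms and colored graphs}

We fix $n\geq2$ and put $\Sigma=\{1,\dots,n\}$. The algebra
$\F^m=M_n(\C)^{\otimes m}$ has matrix units $\unit{\xi}{\eta}$ indexed by words
$\xi,\eta\in\Sigma^m$. Let $R$ be the II$_1$ factor generated by
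$\bigcup_m\F^m$, let $\tau$ be its trace, and let $\varphi(T)=1\otimes T$ be the
shift. We write $E_B$ for the $\tau$-preserving conditional expectation onto a
von Neumann subalgebra $B$. For a unitary $u\in\F^{k+1}$, the endomorphism
$\lambda_u$ of $R$ is determined by
\begin{equation}\label{lambda}
\lambda_u(T)=u_mTu_m^*\quad (T\in\F^m),\qquad
u_m=u\,\varphi(u)\cdots\varphi^{m-1}(u)\in\F^{m+k},
\end{equation}
see \cite[Section 2]{chs}. From now on $u$ is monomial. Thus there is a
permutation $\sigma$ of $\Sigma^{k+1}$ such that $u\ket{\xi}$ is a scalar
multiple of $\ket{\sigma(\xi)}$ for every $\xi$.

\begin{defi}
The \emph{graph of $u$} is the directed graph $\Gamma$ with vertex set
$V=\Sigma^k$ and the following edges. Whenever $\sigma(x\beta)=\alpha y$ with
$x,y\in\Sigma$ and $\alpha,\beta\in V$, there is an edge $e$ with source
$s(e)=\alpha$, range $r(e)=\beta$, \emph{backward color} $x(e)=x$ and
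\emph{forward color} $y(e)=y$. Loops and multiple edges are allowed.
\end{defi}

Since $\sigma$ is a bijection, the two colorings have the following properties.
\begin{enumerate}
\item[(F)] Every vertex is the source of exactly one edge of each forward color.
\item[(B)] Every vertex is the range of exactly one edge of each backward color.
\end{enumerate}
Conversely, every graph on $n^k$ vertices with two colorings satisfying (F) and
(B) is the graph of a permutation matrix. Indeed, identify the vertices with
$\Sigma^k$ in any way and put $\sigma(x(e)r(e))=s(e)y(e)$.

A path $p=e_1\cdots e_m$ has a source $s(p)$, a range $r(p)$, a backward word
$x(p)=x(e_1)\cdots x(e_m)$ and a forward word $y(p)=y(e_1)\cdots y(e_m)$. We write
$\alpha\cdot\eta$ for the range of the unique path with source $\alpha$ and forward
word $\eta$. Likewise, $\xi\cdot\beta$ is the source of the unique path with range
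$\beta$ and backward word $\xi$. Then
$\alpha\cdot(\eta\eta')=(\alpha\cdot\eta)\cdot\eta'$ and
$(\xi\xi')\cdot\beta=\xi\cdot(\xi'\cdot\beta)$. The maps $\beta\mapsto x\cdot\beta$
are the ones used in \cite{cs-trees} to detect automorphisms of the diagonal.

All in-degrees and out-degrees equal $n$, so each connected component of $\Gamma$
is strongly connected. A component of period $h$ splits into $h$ sets of vertices
that are permuted cyclically by the edges. We call these sets the \emph{classes}
of $\Gamma$. If $C$ is a class, let $C_m$ be the class reached from it in $m$
steps. A path of length $m$ starts in $C$ if and only if it ends in $C_m$. Counting
the edges from $C$ to $C_1$ shows that all classes of a component have the same size.

\begin{defi}
The \emph{forward rank} and the \emph{backward rank} of a class $C$ are
\[
a(C)=\min_\eta|C\cdot\eta|,\qquad b(C)=\min_\xi|\xi\cdot C|,
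\]
where the minima are taken over all finite words. A word attaining the minimum is
called \emph{forward minimal}, respectively \emph{backward minimal}, for $C$.
\end{defi}

For example, let $n=k=2$ and let $\sigma$ be the $5$-cycle
\[
121\mapsto122\mapsto221\mapsto212\mapsto211\mapsto121.
\]
Its graph is shown in Figure \ref{fig}.

\begin{figure}[H]
\centering
\begin{tikzpicture}[>=latex,
 v/.style={circle,draw,inner sep=2pt,font=\small},
 l/.style={font=\scriptsize}]
\node[v] (A) at (0,0) {$11$};
\node[v] (B) at (2.2,0) {$12$};
\node[v] (C) at (4.4,0) {$21$};
\node[v] (D) at (8.4,0) {$22$};
\draw[->] (A) to[bend left=25] node[l,above] {$1|2$} (B);
\draw[->] (B) to[bend left=25] node[l,above] {$1|2$} (C);
\draw[->] (B) to[bend left=25] node[l,below] {$2|1$} (A);
\draw[->] (C) to[bend left=25] node[l,below] {$2|1$} (B);
\path[->] (A) edge[loop left] node[l] {$1|1$} (A);
\path[->] (C) edge[loop right] node[l] {$2|2$} (C);
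\path[->] (D) edge[loop left] node[l] {$1|1$} (D);
\path[->] (D) edge[loop right] node[l] {$2|2$} (D);
\end{tikzpicture}
\caption{The graph of the $5$-cycle, with edges labeled $x(e)|y(e)$}
\label{fig}
\end{figure}

There are two classes, of sizes $3$ and $1$. The word $11$ maps the first class to
a single vertex, both forwards and backwards. So all ranks equal $1$, and Theorem
\ref{formula} gives the index $4\,(\frac13+1)=\frac{16}{3}$.

\section{Minimal words}

The next lemma is the weight argument of \cite{friedman} and \cite{kari},
written for a possibly periodic graph.

\begin{lem}\label{fibres}
Let $C$ be a class and put $d=|C|$.
\begin{enumerate}
\item The rank $a(C)$ depends only on the component containing $C$.
\item If $\eta$ is forward minimal for $C$, then every fibre of the map
$C\to C\cdot\eta$, $\alpha\mapsto\alpha\cdot\eta$, has $d/a(C)$ elements. In
particular, $a(C)$ divides $d$.
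\item The proportion of words of length $m$ that are forward minimal for $C$
tends to $1$ as $m\to\infty$.
\end{enumerate}
The corresponding statements hold for $b(C)$ and backward minimal words.
\end{lem}

\begin{proof}
We work in the component containing $C$. Call a set $S$ of vertices
\emph{collapsible} if $|S\cdot\theta|\leq1$ for some word $\theta$. Such a set lies
in a single class. Let $w$ be the largest size of a collapsible set, and fix $S$
and $\theta$ with $|S|=w$ and $|S\cdot\theta|=1$. Write
$S\eta^{-1}=\{\alpha:\alpha\cdot\eta\in S\}$. For each letter $y$ the set $Sy^{-1}$
is collapsible, and counting the edges that end in $S$ gives
$\sum_y|Sy^{-1}|=nw$. Hence $|Sy^{-1}|=w$ for every $y$. By induction,
$|S\eta^{-1}|=w$ for every word $\eta$.

Let $\eta$ be forward minimal for $C$, and let $F\sst C$ be the fibre over
$\beta\in C\cdot\eta$. By strong connectedness there is a word $\zeta$ with
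$\beta\cdot\zeta\in S$. The set $S'=S(\eta\zeta)^{-1}$ has $w$ elements and contains
$F$, and the word $\eta\zeta\theta$ maps it to one vertex. In particular $S'\sst C$.
Since $\eta$ is minimal, $\zeta\theta$ acts injectively on $C\cdot\eta$. So $\eta$
already maps $S'$ to one vertex, and $F=S'$. Thus all fibres have $w$ elements and
$a(C)=d/w$. This proves (1) and (2).

Any word that begins with a forward minimal word is again forward minimal. So we
can choose a forward minimal word $\eta_0$ whose length $L$ is a positive multiple
of the period. If $\eta=\eta'\eta_0\eta''$ and $L$ divides the length of $\eta'$,
then $C\cdot\eta'\sst C$, so $\eta$ is forward minimal. The proportion of words of
length $m$ with no such decomposition is $(1-n^{-L})^{\lfloor m/L\rfloor}$, which
proves (3). For the backward statements, reverse all edges and all words.
\end{proof}

\begin{rem}
The ranks can be computed in time polynomial in the number of edges. Start with
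$S=C$. As long as some word $\eta$ merges two vertices of $S$, which is a
reachability question in the graph of pairs of vertices, replace $S$ by
$S\cdot\eta$. Every word acts injectively on the final set, so by Lemma
\ref{fibres}(1) that set has $a(C)$ elements.
\end{rem}

\section{Two orthonormal bases}

\subsection{The path algebra}

Let $\PP_m$ be the set of paths of length $m$ in $\Gamma$, with $\PP_0=V$. By (F)
and (B), both $p\mapsto s(p)y(p)$ and $p\mapsto x(p)r(p)$ are bijections from
$\PP_m$ onto $\Sigma^{m+k}$. We use the first one to label the standard basis and
write $\ket{p}=\ket{s(p)y(p)}$. Then $\F^{m+k}$ has matrix units $\unit pq$ with
$p,q\in\PP_m$, and for $j\geq0$
\begin{equation}\label{incl}
\unit pq=\sum_{\eta\in\Sigma^j}\unit{p\eta}{q\eta},
\end{equation}
where $p\eta$ denotes the continuation of $p$ along the forward word $\eta$.

Apply the factors of $u_m$ in \eqref{lambda} one at a time, from right to left, to
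$\ket{x(p)r(p)}$. The factor $\varphi^{i-1}(u)$ replaces the subword $x(e_i)r(e_i)$
by $s(e_i)y(e_i)$, up to a phase. Therefore
\begin{equation}\label{um}
u_m\ket{x(p)r(p)}\in\C\ket{p}\qquad(p\in\PP_m).
\end{equation}
Put $N=\lambda_u(R)$ and
\[
N_m=\lambda_u(\F^m),\qquad Q_m=\spn\{\unit pq:\ p,q\in\PP_m,\ r(p)=r(q)\}.
\]
By \eqref{incl} the algebras $Q_m$ increase. Let $Q$ be the von Neumann algebra
they generate. By \eqref{um} we have $N_m=u_m(\F^m\otimes1)u_m^*$ and
$Q_m=u_m(\F^m\otimes\C^V)u_m^*$, where $\C^V$ is the diagonal of $\F^k$. Hence
\[
N\sst Q\sst R.
\]
For $\xi\in\Sigma^m$ and $\beta\in V$, define the diagonal projections
\[
z_\xi=\sum_{p\in\PP_m,\ x(p)=\xi}\unit pp=\lambda_u(\unit\xi\xi)\in N_m,\qquad
g_{m,\beta}=\sum_{p\in\PP_m,\ r(p)=\beta}\unit pp .
\]
The $g_{m,\beta}$ are the minimal central projections of $Q_m$. The tensor product
descriptions of $N_m$ and $Q_m$ give
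\begin{equation}\label{exp}
Q_m=\sum_{\beta\in V}g_{m,\beta}N_m,\qquad E_{N_m}(\unit pp)=n^{-k}z_{x(p)},\qquad
E_{Q_m}(\unit pq)=\delta_{r(p),r(q)}\unit pq .
\end{equation}
If $T_m\to T$ in $\|\cdot\|_2$, then $E_{N_m}(T_m)\to E_N(T)$ and
$E_{Q_m}(T_m)\to E_Q(T)$ in $\|\cdot\|_2$. All closures below are taken in this norm.

Now fix a class $C$, and put $d=|C|$, $a=a(C)$ and $b=b(C)$. The projection
\[
P=P_C=\sum_{\alpha\in C}\unit\alpha\alpha
\]
has trace $d/n^k$, and it equals $\sum_{\beta\in C_m}g_{m,\beta}$ for every $m$. So
$P$ is central in $Q$, and in particular it commutes with $N$.

\subsection{A basis of projections}

\begin{lem}\label{proj}
There are projections $f_1,\dots,f_b\in Q$ with sum $P$ such that
$E_N(f_i)=\tau(P)/b$ and $\sum_if_iN$ is dense in $QP$.
\end{lem}

\begin{proof}
Fix an ordering of $V$. Let $W_m$ be the set of words of length $m$ that are
backward minimal for $C_m$. For $\xi\in W_m$, the set $\xi\cdot C_m\sst C$ has $b$
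elements by Lemma \ref{fibres}(1). Let $\alpha_i(\xi)$ be the $i$-th of them. For any
letter $x$ we have $\xi x\cdot C_{m+1}\sst\xi\cdot C_m$. Hence $\xi x\in W_{m+1}$ and
$\alpha_i(\xi x)=\alpha_i(\xi)$. Define
\[
f_{i,m}=\sum\big\{\unit pp:\ p\in\PP_m,\ x(p)\in W_m,\ s(p)=\alpha_i(x(p))\big\},
\qquad Z_m=\sum_{\xi\in W_m}z_\xi .
\]
Then $f_{i,m'}Z_m=f_{i,m}$ for $m'\geq m$. So the $f_{i,m}$ increase to a projection
$f_i\in Q$ with $f_iZ_m=f_{i,m}$. By Lemma \ref{fibres}(3), $Z_m\to1$. Since
$\sum_if_{i,m}=Z_mP$, we get $\sum_if_i=P$. By Lemma \ref{fibres}(2), each
$\xi\in W_m$ contributes $d/b$ paths to $f_{i,m}$. Thus \eqref{exp} gives
\[
E_{N_m}(f_{i,m})=\frac{d}{b\,n^k}\,Z_m,
\]
and in the limit $E_N(f_i)=\tau(P)/b$.

Let $\mathcal H$ be the closure of $\sum_if_iN$. It is a right $N$-module, so by
\eqref{exp} it suffices to show that $g_{l,\beta}\in\mathcal H$ for all $l$ and all
$\beta\in C_l$. Let $m>l$, and consider a word $\xi=\xi'\xi''$ of length $m$, where
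$\xi'$ has length $l$ and $\xi''$ is backward minimal for $C_m$. The set
$\xi''\cdot C_m$ has $b$ elements, and $\xi'$ maps it onto $\xi\cdot C_m$, which has at
least $b$ elements. So this map is a bijection and $\xi\in W_m$. Consequently, for the
paths that start in $C$ and have backward word $\xi$, the source and the vertex reached
after $l$ steps determine each other. It follows that $g_{l,\beta}z_\xi$ is either $0$
or equal to $f_{i,m}z_\xi=f_iz_\xi$ for some $i$. In both cases it lies in
$\mathcal H$. By Lemma \ref{fibres}(3), the sum of the $z_\xi$ over all such words
tends to $1$ as $m\to\infty$. Hence $g_{l,\beta}\in\mathcal H$.
\end{proof}

\subsection{A basis of unitaries}

\begin{lem}\label{unitary}
There is a unitary $v$ of $PRP$ such that $v^a=P$, $E_Q(v^j)=0$ for $0<j<a$, and
$\sum_{j=0}^{a-1}v^jQ$ is dense in $PRP$. Here $v^0=P$.
\end{lem}

\begin{proof}
For every partition of $C$ into $a$ blocks of equal size, choose a permutation of $C$
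of order $a$ that permutes the blocks cyclically. If $\eta$ is forward minimal for $C$,
then by Lemma \ref{fibres}(2) its fibres form such a partition. Let $T_\eta$ be the
chosen permutation. A word $\eta\eta'$ has the same fibres as $\eta$, since its fibres
are unions of fibres of $\eta$ and there are still $a$ of them. So
$T_{\eta\eta'}=T_\eta$. Put
\[
v_m=\sum_{\eta}\sum_{\alpha\in C}\unit{T_\eta(\alpha)\,\eta}{\alpha\,\eta},
\]
where $\eta$ runs over the words of length $m$ that are forward minimal for $C$. This
is a partial isometry with the same initial and final projection $Y_m$, and
$v_{m'}Y_m=v_m$ for $m'\geq m$. By Lemma \ref{fibres}(3), $Y_m$ increases to $P$. So
$v_m$ converges to a unitary $v$ of $PRP$ with $v^a=P$. If $0<j<a$, then $\alpha$ and
$T_\eta^j(\alpha)$ lie in different fibres of $\eta$. Thus $E_{Q_m}(v_m^j)=0$ by
\eqref{exp}, and in the limit $E_Q(v^j)=0$.

Let $p,q\in\PP_l$ start in $C$, and let $\eta$ be forward minimal for $C_l$. The set
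$C\cdot y(p)\eta$ has at least $a$ elements, and it is contained in $C_l\cdot\eta$,
which has exactly $a$. So $y(p)\eta$ is forward minimal for $C$, and
\[
r(q\eta)\in C_l\cdot\eta=C\cdot y(p)\eta .
\]
The vectors $v^{-j}\ket{p\eta}$, $0\leq j<a$, are given by paths with forward word
$y(p)\eta$ whose sources meet every fibre of this word. One of them, say
$\ket{p'}=v^{-j}\ket{p\eta}$, therefore satisfies $r(p')=r(q\eta)$. Hence
\[
\unit{p\eta}{q\eta}=v^j\unit{p'}{q\eta}\in v^jQ .
\]
Expand $\unit pq$ by \eqref{incl} over the words $\eta$ of length $m$. The terms are
orthogonal and have equal norms, so by Lemma \ref{fibres}(3) the sum over the words
that are not forward minimal for $C_l$ tends to $0$. Thus $\unit pq$ lies in the closure
of $\sum_jv^jQ$. These matrix units span a dense subspace of $PRP$.
\end{proof}

\subsection{The index}

\begin{prop}\label{corner}
The subfactor $NP\sst PRP$ is extremal and has index $ab$.
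\end{prop}

\begin{proof}
Put $m_{ij}=\sqrt b\,v^jf_i$ for $1\leq i\leq b$ and $0\leq j<a$. The
trace-preserving expectation of $PRP$ onto $NP$ is $E(T)=\tau(P)^{-1}E_N(T)P$. Since
$E_N=E_NE_Q$, Lemmas \ref{proj} and \ref{unitary} give
\[
E(m_{ij}^*m_{i'j'})=\frac{b}{\tau(P)}\,E_N\big(f_i\,E_Q(v^{j'-j})\,f_{i'}\big)P
=\delta_{ii'}\delta_{jj'}P .
\]
They also show that $\sum_{i,j}m_{ij}N$ is dense in $PRP$. So $L^2(PRP)$ is the direct
sum of $ab$ copies of $L^2(NP)$ as a right module, and the index is $ab$.

The adjoints $m_{ij}^*$ form an orthonormal basis of $L^2(PRP)$ as a left $NP$-module.
Let $\tau_P$ be the normalized trace of $PRP$, and let $\tau'$ be the normalized trace
of the commutant of $NP$ on $L^2(PRP)$. For $T\in(NP)'\cap PRP$ we obtain
\[
\tau'(T)=\frac1{ab}\sum_{i,j}\tau_P(m_{ij}Tm_{ij}^*)=\tau_P(T),
\]
because $\sum_{i,j}m_{ij}^*m_{ij}=ab\,P$. This is the definition of extremality.
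\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
The projections $P_C$ form a partition of unity in $N'\cap R$, and
$\tau(P_C)=|C|/n^k$. For any finite partition of unity in the relative commutant, the
local index formula \cite[Lemma 2.2.2]{jones83} and the additivity of the square root
of the minimal index \cite{hiai}, \cite{longo89} state that
\[
[R:N]=\sum_C\frac{[P_CRP_C:NP_C]}{\tau(P_C)},\qquad
[R:N]_0^{1/2}=\sum_C\,[P_CRP_C:NP_C]_0^{1/2}.
\]
The Jones index and the minimal index of an extremal subfactor agree, so both formulas
follow from Proposition \ref{corner}.
\end{proof}

\section{The set of indices}

We use the road coloring theorem for Eulerian graphs, which is due to Kari
\cite{kari}. Trahtman \cite{trahtman} later removed the hypothesis on in-degrees.

\begin{theo}[\cite{kari}, \cite{trahtman}]\label{road}
Let a finite directed graph, possibly with loops and multiple edges, be strongly
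connected and aperiodic, with all in-degrees and out-degrees equal to $n$. Then it has
a coloring satisfying (F) for which some word maps all vertices to a single vertex.
\end{theo}

\begin{lem}\label{block}
For all positive integers $a$ and $w$ there is a strongly connected aperiodic graph on
$aw$ vertices with colorings satisfying (F) and (B), whose forward rank is $a$ and
whose backward rank is $1$.
\end{lem}

\begin{proof}
Let $\Gamma_0$ be the generalized de Bruijn graph on $\Z/w$, with an edge
$e_{\alpha,j}$ from $\alpha$ to $n\alpha+j$ for $0\leq\alpha<w$ and $0\leq j<n$. The
numbers $n\alpha+j$ run once through $0,\dots,nw-1$, so all in-degrees equal $n$. If
$n^m\geq w$, any two vertices are joined by a path of length $m$. By Theorem
\ref{road}, $\Gamma_0$ has a forward coloring with a word $\eta_0$ that maps all
vertices to one.

Put $\gamma(e_{0,1})=1$, and $\gamma(e)=0$ for all other edges. Let $\Gamma_1$ have
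vertex set $\Z/w\times\Z/a$. For each edge $e$ of $\Gamma_0$ and each $z\in\Z/a$, it has
an edge from $(s(e),z)$ to $(r(e),z+\gamma(e))$ with the forward color of $e$. Then (F)
holds and all in-degrees equal $n$. The closed path in $\Gamma_0$ that starts with
$e_{0,1}$ and then returns to $0$ by a shortest route uses $e_{0,1}$ exactly once. So
$(0,z)$ is joined to $(0,z+1)$ for every $z$. Every vertex is joined to some $(0,z)$.
Hence $\Gamma_1$ is connected, and therefore strongly connected. It is aperiodic because
the loop $e_{0,0}$ lifts to loops.

Every word acts injectively on each set $\{\alpha\}\times\Z/a$, and $\eta_0$ maps all
vertices into one such set. So the forward rank is $a$. Finally, Theorem \ref{road},
applied to $\Gamma_1$ with its edges reversed, gives a coloring that satisfies (B) and
has backward rank $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{values}]
Suppose that $\sum_ia_iw_i=n^k$. The disjoint union of the graphs of Lemma \ref{block}
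for the pairs $(a_i,w_i)$ has $n^k$ vertices, so it is the graph of a permutation matrix
in $\F^{k+1}$. By Theorem \ref{formula}, its indices are $\sum_in^k/w_i$ and
$(\sum_i\sqrt{a_i})^2$.

Conversely, let $u$ be a permutation matrix, and let $C$ be a class of size $d$ with
ranks $a$ and $b$. Put $g=\gcd(a,b)$ and $\ell=\lcm(a,b)$. By Lemma \ref{fibres}, $\ell$
divides $d$. Set $a'=\ell/g$ and $w'=d/\ell$. Since $ab=g\ell$, we have
\[
d=g\,a'w',\qquad \frac{ab}{d}=\frac{g}{w'},\qquad \sqrt{ab}=g\sqrt{a'} .
\]
List the pair $(a',w')$ exactly $g$ times, and do this for every class. The resulting
pairs $(a_i,w_i)$ satisfy $\sum_ia_iw_i=n^k$, and by Theorem \ref{formula} they give the
two indices of $\lambda_u$.
\end{proof}

Letting the word length vary, we obtain the following.

\begin{coro}\label{cor}
Fix $n\geq2$, and let $\lambda_u$ run over all permutative endomorphisms of $\OO_n$.
\begin{enumerate}
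\item The Jones indices $[R:\lambda_u(R)]$ are rational, and their closure contains
$[4,\infty)$.
\item The minimal indices are exactly the numbers $(\sqrt{a_1}+\dots+\sqrt{a_r})^2$,
where the $a_i$ are positive integers whose greatest common divisor divides a power
of $n$.
\item The indices of those subfactors $\lambda_u(R)\sst R$ that are irreducible are
exactly the positive integers dividing a power of $n$.
\end{enumerate}
\end{coro}

\begin{proof}
(1) Rationality is clear from Theorem \ref{formula}. Taking $r=2$ and $a_1=a_2=1$ in
Theorem \ref{values} gives the index $t^{-1}+(1-t)^{-1}$ for every
$t\in\Z[1/n]\cap(0,1)$. These numbers are dense in $[4,\infty)$.

(2) If $n^k=\sum_ia_iw_i$, then $\gcd(a_1,\dots,a_r)$ divides $n^k$. Conversely, every
sufficiently large multiple of this greatest common divisor is a combination of the
$a_i$ with positive integer coefficients. Now apply Theorem \ref{values}.

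(3) If $N=\lambda_u(R)$ is irreducible, then $\Gamma$ has only one class, because
$P_C\in N'\cap R$. The index is then $ab$, and both $a$ and $b$ divide $n^k$. Conversely,
let $a$ divide $n^k$, and take the graph of Lemma \ref{block} with $w=n^k/a$. The index
is $a$. Since $b=1$ and $P=1$, Lemma \ref{proj} gives $N=Q$. So $N$ contains the diagonal
subalgebra of $R$, which is maximal abelian. Therefore $N'\cap R\sst N'\cap N=\C$.
\end{proof}

\end{document}
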